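# A Lazard correspondence for pointed Mal'cev varieties via the primitivity ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazard's correspondence identifies suitably divisible nilpotent groups with nilpotent Lie rings. Hartl proposed to extend it, together with the Baker–Campbell–Hausdorff formula, to all semi-abelian varieties, and Defourneau did so in class 2. We solve this problem in every class, for every pointed variety with a Mal'cev term. The role of the Lie operad is played by the operad that Kim obtains from the primitivity ideal of a Lawvere theory, and the formula is computed in his canonical bimodule. We also derive a presentation of the localized operad from any presentation of the variety. As an application, a finite $c$-supernilpotent Mal'cev algebra of order prime to $c!$ is polynomially equivalent to an abelian group with multilinear operations.

## 1. Introduction

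Let $c\ge1$. Lazard [La54] proved that nilpotent groups of class $\le c$ with unique $c!$-th roots are the same as nilpotent Lie algebras of class $\le c$ over $\mathbb Z[1/c!]$. The group law is recovered from the Baker–Campbell–Hausdorff (BCH) formula. Analogues have been found for one structure at a time: for Moufang loops [Ku] and general loops [MP, MPS] in characteristic zero, and for skew braces [Tr].

Hartl initiated a programme to treat all such cases at once. To a semi-abelian variety he attaches a linear operad, made of multilinear commutators. The programme, described in Defourneau's thesis [De], sets two problems:

- extend the Lazard equivalence and the BCH formula to semi-abelian varieties;
- compute the operad, with $d!$ inverted in arity $d$, from a presentation of the variety.

The thesis establishes the equivalence and the formula in class 2. To our knowledge, the general case has remained open.

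For a different purpose, the study of functor categories, Kim [Ki] introduced the *primitivity ideal* of the linearization of a pointed Lawvere theory $\mathcal C$. Its eigenmonad is a linear PROP with an underlying operad $\mathfrak O_{\mathcal C}$, and the quotient by the ideal is a bimodule. For groups, these are the Lie operad and a multilinear version of the tensor algebra.

We solve both problems by using Kim's bimodule as a substitute for the tensor algebra in an arbitrary variety.

### 1.1. Statement of the results

A theory $\mathcal C$ is *pointed* if it has exactly one constant $0$. It is *Mal'cev* if it has a word $\mathsf m$ with $\mathsf m(x,y,y)=x=\mathsf m(y,y,x)$. Every semi-abelian variety has both properties [BJ]. We fix a word $\star$ with $x\star0=x=0\star x$, for instance $\mathsf m(x,0,y)$, and put
$$\star_0=0,\qquad \star_r=\star_{r-1}\star x_r .$$

We say that $\mathcal C$ has *class $\le c$* if two words are equal as soon as they agree whenever at most $c$ variables are nonzero. Let $\mathcal C^{(c)}$ be the largest quotient of $\mathcal C$ of class $\le c$. Its algebras are the *$\mathcal C$-algebras of class $\le c$*. In a semi-abelian variety, this is nilpotency in the sense of Higgins commutators, which is the notion used by Hartl (see Appendix A). For groups it is the usual notion.

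An algebra is *$c$-radicable* if the power map $x\mapsto\star_{c!}(x,\dots,x)$ is bijective. Our main result is the following.

**Theorem 1** (see Theorem 8.1). *Let $\mathcal C$ be a pointed Mal'cev theory and $c\ge1$. The category of $c$-radicable $\mathcal C$-algebras of class $\le c$ is isomorphic to the category of algebras over the operad $\mathfrak O_{\mathcal C}^{\le c}\otimes\mathbb Z[1/c!]$. The isomorphism preserves underlying sets.*

The isomorphism is given by a formula which requires neither nilpotency nor divisibility of $\mathcal C$. Call an operad $\mathfrak Q$ a *Lazard operad* if $d!$ acts invertibly on $\mathfrak Q(d)$ for every $d$. A *formal law* over $\mathfrak Q$ is an interpretation of the words of $\mathcal C$ by power series with coefficients in $\mathfrak Q$. Let $\mathfrak P_{\mathcal C}$ be the Lazard operad with $\mathfrak P_{\mathcal C}(d)=\mathfrak O_{\mathcal C}(d)[1/d!]$.

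**Theorem 2** (see Theorems 5.4 and 6.2 and Corollary 6.4). *There is a formal law $T$ over $\mathfrak P_{\mathcal C}$, given by*
$$T(f)=\log f(\exp X_1,\dots,\exp X_k).$$
*Every formal law over a Lazard operad is conjugate to the image of $T$ under a morphism of operads. Every presentation of $\mathcal C$ yields an explicit presentation of $\mathfrak P_{\mathcal C}$.*

A *commutator word* is a word that vanishes when any one of its variables is $0$. The next result identifies Kim's operad with the operad of multilinear commutators. For whole varieties, it also weakens the divisibility hypothesis.

**Theorem 3** (see Theorems 4.1 and 7.1). *The group $\mathfrak O_{\mathcal C}(d)$ is isomorphic to the group of commutator words of $\mathcal C^{(d)}$ in $d$ variables. If $\mathcal C$ has class $\le c$ and $\mathfrak O_{\mathcal C}$ is a Lazard operad, then $T$ identifies $\mathcal C$ with the theory of $\mathfrak O_{\mathcal C}$-algebras.*

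Finally, we give an application to finite algebras, which need not be pointed.

**Theorem 4** (see Corollary 9.1 and Example 9.2). *A finite $c$-supernilpotent Mal'cev algebra of order prime to $c!$ is polynomially equivalent to an abelian group with multi-additive operations of arity $\le c$. In Theorem 1, no prime $p\le c$ can be omitted from the divisibility hypothesis.*

The table shows what replaces each classical ingredient.

| groups | a pointed Mal'cev theory |
|---|---|
| tensor algebra | Kim's bimodule $\mathtt B$ |
| Lie operad | the operad $\mathfrak O_{\mathcal C}$ |
| projection onto Lie elements | the operator $\delta$ of Section 3 |
| $\log(e^Xe^Y)$ | the formal law $T$ |

### 1.2. Relation to earlier work

The ideal, the bimodule and the operad are due to Kim [Ki], who applies them to linear representations of $\mathcal C$. Here they are applied to the algebras of $\mathcal C$.

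Passing between primitive and group-like elements is a classical method [Qu, Appendix A]. It was carried over to nonassociative bialgebras in characteristic zero in [Pe, MP, MPS]. Theorem 2 extends the study of formal group laws by Lazard [La55] and Fresse [Fr] to arbitrary pointed Mal'cev theories. The operator $\delta$ and the algebra of cubes in Section 8 are adapted from commutator theory [FM, AM, Op].

Two results are close to Theorem 4. Aichinger [Ai] adjoins a compatible abelian group operation to a finite nilpotent algebra of prime power order. Kompatscher and Mayr [KM] find a supernilpotent loop operation among the words of a finite nilpotent loop. In Theorem 4, the abelian group operation is itself a polynomial, and all other operations become sums of multilinear ones.

### 1.3. Outline

Part I recalls the primitivity ideal (Section 2), studies nilpotent theories (Section 3) and computes the operad (Section 4). Part II constructs the formal law (Section 5) and proves its universal property (Section 6). Part III establishes the correspondence for theories (Section 7), for algebras (Section 8) and for finite algebras (Section 9). Appendix A compares the two definitions of nilpotency.

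## Notation

- $\mathbf n=\{1,\dots,n\}$.
- $\mathcal C$ is a pointed Mal'cev Lawvere theory, with $\mathsf m$ and $\star$ fixed.
- $\mathcal C_n$ is the set of words in $x_1,\dots,x_n$ modulo the identities of $\mathcal C$, that is, the free algebra of rank $n$.
- $\mathcal C(n,m)=\mathcal C_n^m$. Composition is substitution, and $f\times g$ is the juxtaposition of two tuples in disjoint variables.
- For $S\subset\mathbf n$, the word $u|_S$ is obtained from $u$ by setting the variables outside $S$ to $0$.
- Operads are symmetric operads in abelian groups with $\mathfrak Q(0)=0$. We write $\mathfrak Q^{\le c}$ for the quotient by all arities $>c$.

# Part I. The operad of a pointed Mal'cev theory

This part describes Kim's operad in terms of commutator words, which proves the first assertion of Theorem 3.

## 2. The primitivity ideal

We recall what we need from [Ki, Sections 5, 8 and 9], with integer coefficients.

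**Definition 2.1.** Let $\mathtt L(m,n)$ be the free abelian group on $\mathcal C(n,m)$. The *primitivity ideal* $\mathtt I(m,n)\subset\mathtt L(m,n)$ is spanned by the elements
$$f(\dots,x_k,x_k,\dots)-f(\dots,x_k,0,\dots)-f(\dots,0,x_k,\dots),\tag{2.1}$$
where $f\in\mathcal C(n+1,m)$ and $k\in\mathbf n$. We put $\mathtt B=\mathtt L/\mathtt I$ and write $[f]$ for the class of a tuple $f$.

The elements (2.1) are stable under composition on the left, permutation of variables, and juxtaposition with any tuple. Hence $\mathtt B$ has a left action $g\rhd[f]=[g\circ f]$, right actions of the symmetric groups, and a product
$$\times:\mathtt B(m,n)\otimes\mathtt B(m',n')\to\mathtt B(m+m',n+n').$$
We have $\mathtt B(m,0)=\mathbb Z$, and we write $1$ for its generator.

**Lemma 2.2.**

1. *If $f\in\mathcal C(n,m)$ does not depend on one of the $n$ variables, then $[f]=0$.*
2. *Let $f$ be a tuple of words in $r$ copies of $x=(x_1,\dots,x_n)$. Then*
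$$[f(x,\dots,x)]=\sum[f(x|_{S_1},\dots,x|_{S_r})],$$
*where the sum is over all decompositions $\mathbf n=S_1\sqcup\dots\sqcup S_r$, with empty parts allowed.*

*Proof.* For (1), apply (2.1) to the missing variable; this gives $-[f]=0$. For (2), apply (2.1) $r-1$ times to each variable. ∎

Let $\Delta=(x_1,x_1)\in\mathcal C(1,2)$. An element $y\in\mathtt B(1,n)$ is *primitive* if
$$\Delta\rhd y=y\times1+1\times y .$$
The primitive elements form a group $\mathfrak O(n)=\mathfrak O_{\mathcal C}(n)$, and $\mathfrak O(0)=0$.

By (2.1), the ideal $\mathtt I$ annihilates every product $y_1\times\dots\times y_r$ of primitive elements. Thus
$$y(y_1,\dots,y_r)=\tilde y\rhd(y_1\times\dots\times y_r)\tag{2.2}$$
does not depend on the lift $\tilde y\in\mathtt L(1,r)$ of $y\in\mathfrak O(r)$. This composition makes $\mathfrak O$ an operad, the underlying operad of Kim's eigenmonad.

## 3. Nilpotent theories

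We show here that a theory of class $\le c$ is a central extension of a theory of class $\le c-1$.

### 3.1. Definitions

Recall that $\mathcal C$ has class $\le c$ if the equalities $u|_S=v|_S$ for all $|S|\le c$ imply $u=v$. To construct $\mathcal C^{(c)}$, impose the identity $u=v$ for all pairs satisfying these equalities, repeat the operation, and take the colimit. The colimit has class $\le c$, and every morphism from $\mathcal C$ to a theory of class $\le c$ factors through it.

A word $w$ has *order $\ge d$* if $w|_S=0$ for all $|S|<d$. The commutator words in $d$ variables are exactly the words in $d$ variables of order $\ge d$.

Suppose that the variables are divided into $n$ blocks, and let $r_i$ set the $i$-th block to $0$. We define
$$\delta_iu=\mathsf m(u,r_iu,0),\qquad \delta=\delta_n\cdots\delta_1 .$$
When no blocks are specified, each variable forms its own block. We have $r_i\delta_iu=0$, and $r_j$ commutes with $\delta_i$. Hence $r_i\delta u=0$ for all $i$, so $\delta u$ has order $\ge n$. If $r_iu=0$ for all $i$, then $\delta u=u$.

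### 3.2. The top layer

**Proposition 3.1.** *Assume that $\mathcal C$ has class $\le c$, where $c\ge1$. For a $\mathcal C$-algebra $A$, let $\Gamma(A)$ be the set of values in $A$ of the words of order $\ge c$.*

1. *For $f\in\mathcal C_r$, $a_i\in A$ and $z_i\in\Gamma(A)$, we have $f(z_1,\dots,z_r)\in\Gamma(A)$ and*
$$f(a_1\star z_1,\dots,a_r\star z_r)=f(a_1,\dots,a_r)\star f(z_1,\dots,z_r).$$
2. *Under $\star$, the set $\Gamma(A)$ is an abelian group, which we write additively. It acts freely on $A$ by $a\mapsto a\star z$, and the orbits form a congruence.*
3. *We have $\mathcal C^{(c-1)}_n=\mathcal C_n/\Gamma(\mathcal C_n)$, and $A/\Gamma(A)$ has class $\le c-1$.*
4. *A word $w$ of order $\ge c$ satisfies $w=\sum_{|S|=c}w|_S$. The commutator words in $c$ variables are additive for $\star$ in each variable. Their values on any generating set of $A$ generate $\Gamma(A)$.*
5. *For every $t\in A$, the map $a\mapsto\mathsf m(a,t,0)$ is injective.*

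*Proof.* (1) We may assume that the $a_i$ are distinct variables and that the $z_i$ are words of order $\ge c$ in further variables. Then $f(z)$ has order $\ge c$. Let $|S|\le c$. If $S$ contains some $a_i$, then all $z_j|_S$ vanish, and both sides restrict to $f(a)|_S$. Otherwise both sides restrict to $f(z)|_S$.

(2) Taking $f=\star$ in (1) gives
$$(a_1\star z_1)\star(a_2\star z_2)=(a_1\star a_2)\star(z_1\star z_2).$$
The case $a_2=0$ gives associativity and the action. The case $a_1=z_2=0$ gives commutativity. Taking $f=\mathsf m$ gives
$$0=\mathsf m(z,z,0)=z\star\mathsf m(0,z,0),\qquad \mathsf m(a\star z,a,0)=z .$$
So inverses exist and the action is free. The orbits form a congruence by (1).

(3) Homomorphisms preserve $\Gamma$, so the quotients $\mathcal C_n/\Gamma(\mathcal C_n)$ form a theory $\mathcal C'$, and $A/\Gamma(A)$ is a $\mathcal C'$-algebra. Every quotient of $\mathcal C$ of class $\le c-1$ kills the words of order $\ge c$, and hence factors through $\mathcal C'$. It remains to show that $\mathcal C'$ has class $\le c-1$.

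Suppose that $u|_S=v|_S\star z_S$ with $z_S\in\Gamma(\mathcal C_n)$, for all $|S|<c$. Freeness of the action gives $z_S|_R=z_{S\cap R}$. By inclusion–exclusion, the element
$$z=\sum_{|S|<c}\ \sum_{R\subset S}(-1)^{|S\setminus R|}z_R$$
satisfies $z|_S=z_S$ for $|S|<c$. After replacing $v$ by $v\star z$, we may thus assume that $u|_S=v|_S$ for $|S|<c$. Then $w=\mathsf m(u,v,0)$ has order $\ge c$.

For a new variable $y$, we claim that $\mathsf m(u,v,y)=y\star w$. On a set of at most $c$ variables, both sides restrict to $y$ if the set contains $y$, and to the restriction of $w$ otherwise. This proves the claim. Substituting $y=v$ gives $u=v\star w$, as required.

(4) The two sides of the formula agree on every set of at most $c$ variables. If $w$ is a commutator word in $c$ variables, then $w(y\star y',x_2,\dots,x_c)$ has order $\ge c$, and the formula for this word is the additivity statement.

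An element of $\Gamma(A)$ has the form $w(u_1,\dots,u_k)$, where $w$ has order $\ge c$ and the $u_j$ are words in the given generators. Write the $u_j$ in pairwise disjoint sets of variables. The composite word then has order $\ge c$, and the formula expresses it as a sum of commutator words in $c$ variables.

(5) We use induction on $c$; algebras of class $\le0$ are trivial. If $\mathsf m(a',t,0)=\mathsf m(a,t,0)$, then (3) and the induction hypothesis give $a'=a\star z$ with $z\in\Gamma(A)$. By (1), $\mathsf m(a',t,0)=\mathsf m(a,t,0)\star z$. Hence $z=0$. ∎

## 4. Primitive elements and commutator words

The goal of this section is the following description of $\mathfrak O_{\mathcal C}$.

**Theorem 4.1.** *Let $d\ge1$.*

1. *For $d\le c$, the map $\mathfrak O_{\mathcal C}(d)\to\mathfrak O_{\mathcal C^{(c)}}(d)$ is an isomorphism.*
2. *The classes of the commutator words in $d$ variables are primitive and span $\mathfrak O_{\mathcal C}(d)$.*
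3. *If $\mathcal C$ has class $\le d$, then $w\mapsto[w]$ is an $\mathfrak S_d$-equivariant isomorphism from the group of commutator words in $d$ variables onto $\mathfrak O_{\mathcal C}(d)$.*

*In particular, if $\mathcal C$ has class $\le c$, then $\mathfrak O_{\mathcal C}(d)=0$ for $d>c$.*

By (2.2), composition in $\mathfrak O_{\mathcal C}$ is induced by substitution of commutator words.

*Proof.* (1) It suffices to show that $\mathtt B(m,d)$ is unchanged by one step $\mathcal C\to\mathcal C'$ in the construction of $\mathcal C^{(c)}$. Two tuples with the same image in $\mathcal C'$ are connected by replacements
$$g(u(t_1,\dots,t_k),x)\longleftrightarrow g(v(t_1,\dots,t_k),x),$$
where $t_j\in\mathcal C_d$ and $u|_S=v|_S$ for all $|S|\le c$.

Expand both sides by Lemma 2.2(2), using one copy of the variables for each $t_j$ and one for $x$. In each summand, at most $d\le c$ of the words $t_j|_{S_j}$ are nonzero. So the two expansions coincide. Thus the kernel of $\mathtt L_{\mathcal C}(m,d)\to\mathtt L_{\mathcal C'}(m,d)$ lies in $\mathtt I_{\mathcal C}(m,d)$. Since $\mathtt I_{\mathcal C}$ maps onto $\mathtt I_{\mathcal C'}$, the assertion follows.

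(2) Let $w,w'$ be commutator words in $d$ variables. Lemma 2.2 gives
$$[(w,w')]=\sum_{S\subset\mathbf d}[(w|_S,w'|_{\mathbf d\setminus S})]=[(w,0)]+[(0,w')].\tag{4.1}$$
Taking $w'=w$ shows that $[w]$ is primitive.

Let $\kappa_i$ be the endomorphism of $\mathtt L(2,d)$ given by $(u,v)\mapsto(u,r_iv)$. It sends each element (2.1) to an element of the same form, so it acts on $\mathtt B(2,d)$. The linear extension of $\delta_i$ to $\mathtt L(1,d)$ is the composite of $\Delta\rhd(-)$, $\kappa_i$ and $\mathsf m(x_1,x_2,0)\rhd(-)$. Hence $\delta_i$ acts on $\mathtt B(1,d)$.

Let $y$ be primitive. We have $\kappa_i(y\times1)=y\times1$, while $\kappa_i(1\times y)=0$ by Lemma 2.2(1). Therefore
$$\delta_iy=\mathsf m(x_1,x_2,0)\rhd(y\times1)=y .$$
So $y=\delta y$, which is a combination of classes of commutator words.

(3) The commutator words form a subgroup of $\Gamma(\mathcal C_d)$. Applying $\star$ to (4.1) gives $[w\star w']=[w]+[w']$. By (2), we obtain a surjective homomorphism, which is clearly equivariant.

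Now regard $\delta$ as a homomorphism from $\mathtt L(1,d)$ to the group of commutator words. It fixes each commutator word, so it suffices to show that it kills $\mathtt I(1,d)$. Let $f\in\mathcal C_{d+1}$, let the two doubled variables $y,y'$ of (2.1) form one block, and let each other variable form its own block. Then $g=\delta f$ vanishes when any of the $d$ blocks is $0$. Proposition 3.1(4) gives
$$g=g|_{y'=0}+g|_{y=0}.$$
Substituting $y=y'=x_k$ shows that $\delta$ kills the element (2.1). ∎

# Part II. The Baker–Campbell–Hausdorff formula

This part proves Theorem 2. We write $\mathfrak P=\mathfrak P_{\mathcal C}$. Composition in $\mathfrak O$ extends to $\mathfrak P$, because the arity of a composite is at least that of each of its factors.

## 5. Construction of the formal law

We turn $\mathtt B$ into groups of power series, in which we compare primitive and group-like elements.

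### 5.1. Power series

For a sequence $M$ of right $\mathfrak S_d$-modules $M(d)$, put
$$M\langle k\rangle=\prod_{d\ge0}M(d)\otimes_{\mathfrak S_d}(\mathbb Z^k)^{\otimes d}.$$
Let $X_1,\dots,X_k$ be the basis of $\mathbb Z^k$. For $J=(j_1,\dots,j_d)$, we write $\mu(X_J)$ for $\mu\otimes X_{j_1}\otimes\dots\otimes X_{j_d}$. Such a term has degree $d$, and a multidegree in the $X_j$.

**Definition 5.1.** For a Lazard operad $\mathfrak Q$, let $\mathcal A_{\mathfrak Q}$ be the theory whose $k$-ary words are the series in $\mathfrak Q\langle k\rangle$, composed by substitution. A *formal law over $\mathfrak Q$* is a morphism of theories $S:\mathcal C\to\mathcal A_{\mathfrak Q}$.

If $\mathfrak Q=\mathfrak Q^{\le c}$, then $\mathcal A_{\mathfrak Q}$ is the theory of $\mathfrak Q$-algebras, and it has class $\le c$. For every formal law, the unit laws give
$$S(\star)=X_1+X_2+(\text{terms involving both variables}).\tag{5.1}$$

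Let $U_k^m=M\langle k\rangle$ for $M(d)=\mathtt B(m,d)[1/d!]$. The part of degree $0$ is $\mathbb Z$, and $U_k^0=\mathbb Z$ by Lemma 2.2(1). The left action and the product extend to these groups by
$$f\rhd b(X_J)=(f\rhd b)(X_J),\qquad b(X_J)\times b'(X_{J'})=(b\times b')(X_J,X_{J'}).$$
They satisfy $(f\times g)\rhd(a\times b)=(f\rhd a)\times(g\rhd b)$. Since we have passed to coinvariants, a permutation of coordinates acts on a product of elements of $U_k^1$ by permuting the factors.

Primitive elements of $U_k^1$ are defined as in Section 2. Localization is exact, and $(-)\otimes_{\mathfrak S_d}(\mathbb Z^k)^{\otimes d}$ is exact on $\mathbb Z[1/d!][\mathfrak S_d]$-modules. Hence the primitive elements are exactly $\mathfrak P\langle k\rangle$.

An element $g\in U_k^1$ is *group-like* if it has constant term $1$ and $\Delta\rhd g=g\times g$. Let $G_k$ be the set of these elements. For $J=(j_1,\dots,j_r)\in\mathbf s^r$, put $p_J=(x_{j_1},\dots,x_{j_r})\in\mathcal C(s,r)$.

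**Lemma 5.2.**

1. *If $g_1,\dots,g_s$ are group-like, then $p_J\rhd(g_1\times\dots\times g_s)=g_{j_1}\times\dots\times g_{j_r}$.*
2. *If $y_1,\dots,y_s$ are primitive, then $p_J\rhd(y_1\times\dots\times y_s)$ is a sum over all ways of choosing, for each $i\in\mathbf s$, a position $t$ with $j_t=i$. Each summand is the product with the $y_i$ in the chosen positions and $1$ elsewhere.*

*Proof.* The morphism $p_J$ is a product of iterated diagonals, followed by a permutation. The diagonal in $\mathcal C(1,t)$ sends a group-like element $g$ to $g^{\times t}$. It sends a primitive element $y$ to the sum of the $t$ products $1\times\dots\times y\times\dots\times1$. Both statements include the case $t=0$. ∎

### 5.2. The exponential

For $f\in\mathcal C_s$, $g_i\in G_k$ and $y\in\mathfrak P\langle k\rangle$, define
$$f(g_1,\dots,g_s)=f\rhd(g_1\times\dots\times g_s),\qquad \exp y=\sum_{r\ge0}\frac1{r!}\,\star_r\rhd y^{\times r}.$$
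The series makes sense because $y^{\times r}$ lies in degrees $\ge r$, where $r!$ is invertible.

**Proposition 5.3.** *These operations make $G_k$ a $\mathcal C$-algebra with zero element $1$. The map $\exp$ is a bijection $\mathfrak P\langle k\rangle\to G_k$.*

*Proof.* A tuple $u=(u_1,\dots,u_t)\in\mathcal C(s,t)$ equals $(u_1\times\dots\times u_t)\circ p_J$, where $J$ is $(1,\dots,s)$ repeated $t$ times. By Lemma 5.2(1),
$$u\rhd(g_1\times\dots\times g_s)=u_1(g)\times\dots\times u_t(g).$$
Taking $u=(f,f)$ shows that $f(g)$ is group-like. The general case shows that the operations are compatible with substitution, and Lemma 5.2(1) shows that $x_i(g)=g_i$.

By the unit laws, $\star_r|_S$ is the word $\star_{|S|}$ in the variables of $S$. So Lemma 5.2(2) gives
$$\Delta\rhd(\star_r\rhd y^{\times r})=\sum_{s=0}^r\binom rs(\star_s\rhd y^{\times s})\times(\star_{r-s}\rhd y^{\times(r-s)}).$$
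Hence $\exp y$ is group-like.

If $z$ lies in degrees $\ge d$, then $\exp(y+z)\equiv\exp y+z$ modulo degrees $>d$. This proves injectivity. Suppose that $g\in G_k$ agrees with $\exp y$ in degrees $<d$, and let $z$ be the part of degree $d$ of $g-\exp y$. Comparing the two group-like conditions in degree $d$ shows that $z$ is primitive. Then $g$ agrees with $\exp(y+z)$ in degrees $\le d$. Iterating proves surjectivity. ∎

Let $\log$ be the inverse of $\exp$. For $f\in\mathcal C_k$, we define
$$T(f)=\log f(\exp X_1,\dots,\exp X_k)\in\mathfrak P\langle k\rangle .$$

**Theorem 5.4.** *The map $T$ is a formal law over $\mathfrak P$, natural in the pair $(\mathcal C,\star)$. For a commutator word $w$ in $d$ variables,*
$$T(w)=[w](X_1,\dots,X_d)+(\text{terms of degree}>d).\tag{5.2}$$

*Proof.* Let $y_1,\dots,y_k\in\mathfrak P\langle n\rangle$. Define $\phi:U_k^m\to U_n^m$ by
$$\phi(b(X_J))=\tilde b\rhd(y_{j_1}\times\dots\times y_{j_d}),$$
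where $\tilde b\in\mathtt L(m,d)$ lifts $b$. The result does not depend on the lift, because $\mathtt I$ annihilates products of primitive elements. The formula is compatible with the symmetric groups. Its value lies in degrees $\ge d$, so it extends to the localization and to infinite sums.

The map $\phi$ commutes with $\rhd$ and $\times$, hence with $\exp$ and with the operations on group-like elements. By (2.2), its restriction to $\mathfrak P\langle k\rangle$ is the substitution $X_j\mapsto y_j$. Applying $\phi$ to the definition of $T(f)$ gives
$$f(\exp y_1,\dots,\exp y_k)=\exp\bigl(T(f)(y_1,\dots,y_k)\bigr).$$
Take $y_j=T(u_j)$ with $u_j\in\mathcal C_n$. Since $G_n$ is a $\mathcal C$-algebra, we obtain
$$T(f(u_1,\dots,u_k))=T(f)(Tu_1,\dots,Tu_k).$$
Also $T(x_j)=X_j$. So $T$ is a formal law, and its naturality is clear from the construction.

Let $w$ be a commutator word. Replacing $X_i$ by $0$ in $w(\exp X_1,\dots,\exp X_d)$ gives $1$. So every nonconstant term involves all the $X_i$. The only such term of degree $\le d$ is $[w](X_1,\dots,X_d)$. Taking $\log$ gives (5.2). ∎

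**Example 5.5.** For groups, Kim shows that $\mathtt B(1,-)$ is the species of linear orders, that the group law induces concatenation, and that $\mathfrak O$ is the Lie operad [Ki, Sections 8 and 9]. Hence $T(x_1x_2)$ is the classical series $\log(e^{X_1}e^{X_2})$.

## 6. The universal property

We now classify formal laws and deduce a presentation of $\mathfrak P$. Fix a formal law $S$ over a Lazard operad $\mathfrak Q$. For $F\in\mathfrak Q\langle d\rangle$, let $\operatorname{ml}F\in\mathfrak Q(d)$ be the coefficient of multidegree $(1,\dots,1)$.

**Definition 6.1.** The *exponential* of $S$ is the series
$$e_S(X)=\sum_{r\ge1}\frac1{r!}\,(\operatorname{ml}S(\star_r))(X,\dots,X).$$
It begins with $X$, so it is invertible under substitution. The law $S$ is *normal* if $e_S(X)=X$.

**Theorem 6.2.** *The assignment $[f]\mapsto\operatorname{ml}S(f)$ induces a morphism of operads $\sigma_S:\mathfrak P\to\mathfrak Q$, and*
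$$S(f)\bigl(e_S(X_1),\dots,e_S(X_k)\bigr)=e_S\bigl(\sigma_ST(f)\bigr)\qquad(f\in\mathcal C_k).\tag{6.1}$$
*Moreover, $\sigma\mapsto\sigma T$ is a bijection from the operad morphisms $\mathfrak P\to\mathfrak Q$ to the normal formal laws over $\mathfrak Q$.*

For the proof, let $\mu\in\mathfrak Q(r)$ and define $\ell_\mu:\mathtt L(r,d)\to\mathfrak Q(d)$ by
$$\ell_\mu(u_1,\dots,u_r)=\operatorname{ml}\mu(Su_1,\dots,Su_r).$$
Every series $F$ satisfies
$$\operatorname{ml}F(\dots,X,X,\dots)=\operatorname{ml}F(\dots,X,0,\dots)+\operatorname{ml}F(\dots,0,X,\dots).$$
So $\ell_\mu$ kills $\mathtt I$. It is equivariant, and thus induces a map $\ell_\mu:U_k^r\to\mathfrak Q\langle k\rangle$, which vanishes in degrees $<r$. We write $\ell$ for this map when $\mu$ is the identity. Note that $\ell(1)=0$.

**Lemma 6.3.** *Let $f\in\mathcal C_s$, let $g_i\in G_k$ and let $y_i\in\mathfrak P\langle k\rangle$. Then*
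$$\ell\bigl(f(g_1,\dots,g_s)\bigr)=S(f)(\ell g_1,\dots,\ell g_s),$$
$$\ell\bigl(f\rhd(y_1\times\dots\times y_s)\bigr)=(\operatorname{ml}S(f))(\ell y_1,\dots,\ell y_s).$$

*Proof.* If $u_1,\dots,u_r$ are words in disjoint sets of variables, then the multilinear part of $\mu(Su_1,\dots,Su_r)$ is $\mu$ applied to the multilinear parts of the $Su_i$. Hence
$$\ell_\mu(a_1\times\dots\times a_r)=\mu(\ell a_1,\dots,\ell a_r)\qquad(a_i\in U_k^1).$$
Write $S(f)=\sum_\nu\mu_\nu(X_{J_\nu})$, with finitely many terms in each degree. Since $S$ respects substitution,
$$\ell(f\rhd z)=\sum_\nu\ell_{\mu_\nu}(p_{J_\nu}\rhd z)\qquad(z\in U_k^s).$$
Lemma 5.2(1) now gives the first formula.

For the second, use Lemma 5.2(2). If some index is missing from $J_\nu$, the sum in that lemma is empty. If all indices occur and one is repeated, each summand has a factor $1$ and is killed by $\ell_{\mu_\nu}$. So only the terms in which $J_\nu$ is a permutation remain. ∎

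*Proof of Theorem 6.2.* By (2.2) and the second formula of Lemma 6.3, the restriction of $\ell$ to primitive elements is a morphism of operads $\sigma_S$. The same formula gives $\ell(\exp y)=e_S(\sigma_Sy)$. Applying $\ell$ to
$$f(\exp X_1,\dots,\exp X_k)=\exp T(f)$$
and using the first formula, we obtain (6.1).

By (5.2) and Theorem 4.1(2), $\sigma_T$ is the identity. Suppose that $T$ is not normal, and let $e_d$ be the lowest nonzero homogeneous part of $e_T(X)-X$, so that $d\ge2$. Take $S=T$ and $f=\star$ in (6.1). By (5.1), the part of degree $d$ gives
$$e_d(X_1)+e_d(X_2)=e_d(X_1+X_2).$$
Taking the terms of degree one in $X_2$ and putting $X_2=X_1$ yields $d\,e_d=0$. This is a contradiction, since $d$ is invertible in degree $d$. So $T$ is normal.

Consequently, for every morphism $\sigma$, the law $\sigma T$ is normal and $\sigma_{\sigma T}=\sigma$. Conversely, if $S$ is normal, then (6.1) says that $S=\sigma_ST$. ∎

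Suppose that $\mathcal C$ is presented, as a pointed theory, by a set $\Omega$ of operations and a set $\Sigma$ of identities. For $f\in\Omega$ of arity $k$ and $0\ne\alpha\in\mathbb N^k$, introduce a generator $f_\alpha$ of arity $\alpha_1+\dots+\alpha_k$, invariant under $\mathfrak S_{\alpha_1}\times\dots\times\mathfrak S_{\alpha_k}$. Put
$$\hat f=\sum_\alpha\frac1{\alpha_1!\cdots\alpha_k!}\,f_\alpha(\underbrace{X_1,\dots,X_1}_{\alpha_1},\dots,\underbrace{X_k,\dots,X_k}_{\alpha_k}).$$
Over a Lazard operad, every series has a unique expression of this form, since invariants and coinvariants coincide. For any term $u$ in the operations of $\Omega$, substituting the series $\hat f$ gives a series $\hat u$. Let $u_\alpha$ be its coefficients.

**Corollary 6.4.** *As a Lazard operad, $\mathfrak P_{\mathcal C}$ is presented by the generators $f_\alpha$ and the relations*
$$u_\alpha=v_\alpha\quad\bigl((u=v)\in\Sigma\bigr),\qquad\qquad\sum_{\tau\in\mathfrak S_r}(\star_r)_{(1,\dots,1)}\cdot\tau=0\quad(r\ge2).$$
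*The BCH series of $f\in\Omega$ is $T(f)=\hat f$.*

*Proof.* A morphism from the presented operad to $\mathfrak Q$ is a choice of series over $\mathfrak Q$ that satisfy $\Sigma$ and the normality condition. In other words, it is a normal formal law. Apply Theorem 6.2 and the Yoneda lemma. ∎

**Example 6.5.** For the variety of all loops, the unit laws fix the coefficients $\star_{(i,0)}$ and $\star_{(0,j)}$, and the two divisions are determined by $\hat\star$. So $\mathfrak P$ is generated by the $\star_{(i,j)}$ with $i,j\ge1$, subject to one normality relation in each arity $\ge2$. For any subvariety of loops, one adds the coefficients of its defining identities.

# Part III. The Lazard correspondence

This part completes the proof of Theorem 3 and deduces Theorems 1 and 4.

## 7. The correspondence for theories

We show that $T$ is invertible when the required denominators are already present.

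**Theorem 7.1.** *Assume that $\mathcal C$ has class $\le c$ and that $\mathfrak O=\mathfrak O_{\mathcal C}$ is a Lazard operad. Then $T:\mathcal C\to\mathcal A_{\mathfrak O}$ is an isomorphism.*

Each $\mathfrak O(d)$ is a module over the ring $\mathfrak O(1)$. So the hypothesis holds in particular if $c!$ is invertible in that ring.

*Proof.* We use induction on $c$, the case $c=0$ being trivial. By Theorem 4.1, we have $\mathfrak O=\mathfrak O^{\le c}$, and the operad of $\mathcal C^{(c-1)}$ is $\mathfrak O^{\le c-1}$. Let $K$ be the part of degree $c$ of $\mathfrak O\langle n\rangle$. By Proposition 3.1(3), naturality and the induction hypothesis, $T$ induces a bijection
$$\mathcal C_n/\Gamma(\mathcal C_n)\longrightarrow\mathfrak O\langle n\rangle/K .$$
In particular, $T$ maps $\Gamma(\mathcal C_n)$ into $K$. By (5.1),
$$T(u\star z)=T(u)+T(z)\qquad(u\in\mathcal C_n,\ z\in\Gamma(\mathcal C_n)),$$
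because the mixed terms have degree $>c$. Both groups act freely. So it suffices to show that the homomorphism $T:\Gamma(\mathcal C_n)\to K$ is bijective.

By Theorem 4.1(3), there is a well-defined homomorphism
$$\beta:K\to\Gamma(\mathcal C_n),\qquad[w](X_{j_1},\dots,X_{j_c})\mapsto w(x_{j_1},\dots,x_{j_c}),$$
where $w$ runs over the commutator words. It is surjective by Proposition 3.1(4). By (5.2), $T\beta$ is the identity. Hence $\beta$ and $T$ are mutually inverse. ∎

## 8. The correspondence for algebras

We pass from divisible theories to divisible algebras in an arbitrary theory. Fix $c\ge1$, and put $N=c!$ and $\pi(x)=\star_N(x,\dots,x)$.

**Theorem 8.1.** *Let $\mathfrak R=\mathfrak O_{\mathcal C}^{\le c}\otimes\mathbb Z[1/N]$. Interpreting each word $f$ by the truncated series $T(f)$ gives an isomorphism from the category of $\mathfrak R$-algebras onto the category of $c$-radicable $\mathcal C$-algebras of class $\le c$.*

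Let $\mathcal C^+$ be obtained from $\mathcal C^{(c)}$ by adjoining a unary operation $\rho$ with $\rho(\pi(x))=x=\pi(\rho(x))$. This is again a pointed Mal'cev theory. Homomorphisms of radicable algebras automatically commute with $\rho$. So the second category in the theorem is the category of $\mathcal C^+$-algebras. The main point is that adjoining roots does not increase the class.

**Lemma 8.2.** *Let $B$ be a $\mathcal C$-algebra of class $\le e$ for some $e$. Assume that $B$ is generated by $\pi(B)$, or that $B$ is finite of order prime to $N$. Then $\pi(B)=B$.*

*Proof.* We use induction on $e$, and apply Proposition 3.1 to $\mathcal C^{(e)}$. Both hypotheses pass to $B/\Gamma(B)$.

We first show that $N\Gamma(B)=\Gamma(B)$. In the first case, $\Gamma(B)$ is generated by elements
$$w(\pi(b_1),b_2,\dots,b_e)=N\,w(b_1,\dots,b_e),$$
where $w$ is a commutator word. In the second case, the order of $\Gamma(B)$ divides that of $B$.

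By induction, any $b\in B$ therefore has the form $\pi(b')\star Nz$ with $z\in\Gamma(B)$. By Proposition 3.1(1), $b=\pi(b'\star z)$. ∎

**Lemma 8.3.** *The theory $\mathcal C^+$ has class $\le c$.*

*Proof.* Let $A$ be a $\mathcal C^+$-algebra and let $n>c$. Consider the product of copies of $A$ indexed by the subsets of $\mathbf n$. For $a\in A$ and $i\in\mathbf n$, let $a^{(i)}$ be the element whose $S$-coordinate is $a$ if $i\in S$, and $0$ otherwise. Let $B$ be the $\mathcal C$-subalgebra generated by all the $a^{(i)}$.

We have $a^{(i)}=\pi(\rho(a)^{(i)})$, so $\pi(B)=B$ by Lemma 8.2. Since $\pi$ is injective on the product, $B$ is closed under $\rho$. Hence, for $h\in\mathcal C_n^+$ and $a=(a_1,\dots,a_n)\in A^n$,
$$\bigl(h|_S(a)\bigr)_{S\subset\mathbf n}=h\bigl(a_1^{(1)},\dots,a_n^{(n)}\bigr)\in B.\tag{8.1}$$

We claim that the coordinate $b_{\mathbf n}$ of an element $b\in B$ is determined by the other coordinates. Write $b$ as a value of a $\mathcal C$-word $u$ on the generators. Divide the variables of $u$ into $n$ blocks, according to the superscript of the generator. Then $b_S$ is the value in $A$ of $u$ with the blocks outside $S$ set to $0$.

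The word $\delta u$ has order $\ge n>c$, so its value in $A$ is $0$. By the definition of $\delta$, this value is obtained from $b_{\mathbf n}$ by applying $n$ maps of the form $z\mapsto\mathsf m(z,t_i,0)$. Here $t_i$ is a word, independent of $u$, in the coordinates $b_S$ with $i\notin S$. These maps are injective by Proposition 3.1(5), which proves the claim.

By (8.1) and the claim, a word of $\mathcal C^+$ in $n>c$ variables is determined by its restrictions to proper subsets. Induction on $n$ shows that it is determined by its restrictions to subsets of size $\le c$. ∎

*Proof of Theorem 8.1.* Let $\mathfrak O^+$ be the operad of $\mathcal C^+$. By Lemma 8.3 and Theorem 4.1, it vanishes in arities $>c$, and $\mathfrak O^+(d)$ is the group of commutator words in $d$ variables of $(\mathcal C^+)^{(d)}$. On this group, multiplication by $N$ is $w\mapsto\pi(w)$, with inverse $w\mapsto\rho(w)$. So $\mathfrak O^+$ is an operad of $\mathbb Z[1/N]$-modules. Theorem 7.1 gives an isomorphism $T^+:\mathcal C^+\to\mathcal A_{\mathfrak O^+}$.

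Let $\mathfrak Q$ be any operad of $\mathbb Z[1/N]$-modules that vanishes in arities $>c$. A formal law $S$ of $\mathcal C$ over $\mathfrak Q$ factors through $\mathcal C^{(c)}$, because $\mathcal A_{\mathfrak Q}$ has class $\le c$. By (5.1), the series $S(\pi)$ begins with $NX$, so it is invertible under substitution. Hence $S$ extends uniquely to $\mathcal C^+$.

Normality depends only on $S(\star)$. Thus $\mathcal C$ and $\mathcal C^+$ have the same normal formal laws over $\mathfrak Q$, and Theorem 6.2 gives natural bijections
$$\operatorname{Hom}(\mathfrak O^+,\mathfrak Q)\cong\operatorname{Hom}(\mathfrak P_{\mathcal C},\mathfrak Q)\cong\operatorname{Hom}(\mathfrak R,\mathfrak Q).$$
By the Yoneda lemma, $\mathfrak O^+\cong\mathfrak R$. Under this isomorphism, the restriction of $T^+$ to $\mathcal C$ is the truncation of $T$. ∎

By Example 5.5, the case of groups is Lazard's theorem.

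## 9. Finite algebras

We end with the finite case and with the necessity of the divisibility hypothesis.

We use one result of Aichinger and Mudrinski [AM, Section 7] (see also [Ko, Section 2.3]). If $A$ is a $c$-supernilpotent algebra with a Mal'cev term and $0\in A$, then a polynomial operation of $A$ is determined by its values on the tuples with at most $c$ entries different from $0$.

**Corollary 9.1.** *Let $A$ be a finite $c$-supernilpotent Mal'cev algebra of order prime to $c!$, and let $0\in A$. Then $A$ has a polynomial operation $+$ that makes it an abelian group with zero $0$. Every polynomial operation is a constant plus a sum of terms $\mu(x_{j_1},\dots,x_{j_d})$, where $d\le c$ and $\mu$ is a multi-additive polynomial operation.*

*Proof.* The polynomial operations that fix $0$ form a pointed Mal'cev theory $\mathcal C$, which has class $\le c$ by the quoted result. By Lemma 8.2, $\pi$ is a permutation of $A$. So Theorem 8.1 makes $A$ an $\mathfrak R$-algebra.

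The addition and the multilinear operations of this algebra are words of $\mathcal C^+$. They are polynomials of $A$, because $\rho$ acts as an iterate of $\pi$. For any polynomial $f$, the operation $f-f(0,\dots,0)$ lies in $\mathcal C$, and is therefore given by its BCH series. ∎

**Example 9.2.** Let $p\le c$ be a prime. The group $W=C_p\wr C_p$ has class $p$, and it has unique $q$-th roots for every prime $q\ne p$. We show that no group word defines an abelian group structure on $W$. Since these roots are themselves powers, adjoining them gives no new operations.

Suppose that $+$ is such a word. Its zero is the identity element, because the trivial subgroup is closed under $+$. The unit laws then show that $x+y=xy$ on every cyclic subgroup. So the solutions of $x^p=1$ form a subgroup of $(W,+)$, and their number is a power of $p$.

However, all $p^p$ elements of the base group are solutions, and each of the other $p-1$ cosets contains exactly $p^{p-1}$ solutions. The total is $(2p-1)p^{p-1}$, which is not a power of $p$.

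## Appendix A. Higgins commutators

We check that, for semi-abelian varieties, our notion of class is the one used in Hartl's problem.

Consider the coproduct of $c+1$ copies of an algebra $A$, and the elements of it that become $0$ when any one copy is sent to $0$. Their images in $A$ under the folding map form the $(c+1)$-fold *Higgins commutator* $[A,\dots,A]$; see [HL].

**Proposition A.1.** *In a semi-abelian variety, $A$ has class $\le c$ if and only if its $(c+1)$-fold Higgins commutator is zero.*

*Proof.* An element of the coproduct as above is the value of a word $u$ whose variables are divided into $c+1$ blocks. It is also the value of $\delta u$, because it becomes $0$ when any block is set to $0$. The word $\delta u$ has order $\ge c+1$, so it vanishes on algebras of class $\le c$. This proves one implication.

Conversely, assume that the commutator is zero. Every commutator word in more than $c$ variables then vanishes on $A$, as one sees by dividing its variables into $c+1$ nonempty blocks. Let $u$ be a word in more than $c$ variables whose restrictions to proper subsets vanish on $A$. Then $u$ and $\delta u$ agree on $A$, so $u$ vanishes on $A$. By induction, a word vanishes on $A$ as soon as its restrictions to subsets of size $\le c$ do.

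By [BJ], a semi-abelian variety has binary words $\alpha_1,\dots,\alpha_s$ such that $a=b$ if and only if all $\alpha_j(a,b)$ are $0$. Apply the previous paragraph to the words $\alpha_j(u,v)$. It follows that the theory of word operations of $A$ has class $\le c$. Hence $A$ is a $\mathcal C^{(c)}$-algebra. ∎
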